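\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathbf i}\newcommand{\jj}{\mathbf j}
\newcommand{\eps}{\varepsilon}\newcommand{\bd}{\bar\partial}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Newt}{Newt}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Crystal bases and highest terms]{Crystal bases and highest terms for arbitrary orders and arbitrary Cartan matrices}
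\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh proved that the lexicographically highest term in Bott-Samelson coordinates identifies the dual canonical basis of a finite dimensional representation with the integral points of a Newton-Okounkov body. We extend this to every Kac-Moody algebra, symmetrizable or not, to every word, and to every order on monomials. The highest term always maps one fixed crystal basis bijectively onto the integral points of a convex set whose closure is the Newton-Okounkov body. In particular the value semigroup is always saturated. For the lexicographic order the set is a rational string polytope. For other orders an example shows that it cannot be replaced by its closure. The theorem also covers infinite words and convex orders on the roots, which answers a question raised in Kaveh's paper.
\end{abstract}
\maketitle

\noindent{\it Key words:} crystal basis, string polytope, Newton-Okounkov body, Kac-Moody algebra, quiver Hecke algebra, Frobenius splitting, convex order.

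\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $\mathfrak g$ be a complex semisimple Lie algebra. A reduced word for the longest element of its Weyl group gives coordinates on a Bott-Samelson variety, and in these coordinates the elements of a dual irreducible representation $V_\lambda^*$ are polynomials. Kaveh \cite[Theorem 4.1]{Kav} showed that the lexicographically highest exponent of such a polynomial is its string parameter. Hence the highest term valuation identifies the dual canonical basis with the integral points of the Newton-Okounkov body, and this body is the string polytope. His paper asks whether the result holds for Kac-Moody algebras, with a convex order in place of the reduced word. Here we remove both the restriction on the Cartan matrix and the restriction on the order.

Let $\mathfrak g$ now be the Kac-Moody algebra of any generalized Cartan matrix, and let $V_\lambda$ be its maximal integrable module of highest weight $\lambda$. For a word $\ii=(i_1,\dots,i_N)$, reduced or not, let $H_\ii(\lambda)$ be the space of polynomials
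$$\langle\sigma,\ \exp(t_1F_{i_1})\cdots\exp(t_NF_{i_N})\,v_\lambda\rangle,\qquad \sigma\in V_\lambda^*.$$
If $\ii$ is a reduced word for $w$, this is the space of sections of the line bundle $L_\lambda$ on the Schubert variety $X_w$. Take any total order $\prec$ on $\Z^N$ compatible with addition, and let $v(P)$ be the highest exponent of a polynomial $P$. Put
$$S(\lambda)=v\big(H_\ii(\lambda)\setminus\{0\}\big),\qquad
\Delta'_\prec(\lambda)=\conv\Big(\bigcup_{k>0}\tfrac1kS(k\lambda)\Big).$$
The closure $\Delta_\prec(\lambda)$ of $\Delta'_\prec(\lambda)$ is the Newton-Okounkov body.

In Section \ref{sec-basis} we construct a perfect basis $\B$ of the coordinate ring of the open cell of the flag variety, and we call it the crystal basis. It does not depend on $\lambda$, $\ii$ or $\prec$, and for a symmetric Cartan matrix it is the dual canonical basis. A subset $\B_\lambda(\ii)$ of it gives a basis of $H_\ii(\lambda)$. Our main result is the following (Theorem \ref{th-main}).

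\begin{THM}\label{THM1}
The following hold for every generalized Cartan matrix, every dominant weight $\lambda$, every word $\ii$ and every order $\prec$.
\begin{enumerate}
\item The valuation $v$ restricts to a bijection $\B_\lambda(\ii)\to\Delta'_\prec(\lambda)\cap\Z^N$, and each element of $\B_\lambda(\ii)$ has highest coefficient $1$.
\item For the lexicographic order this bijection is the string parametrization $\iota_\ii$, and $\Delta'_\prec(\lambda)$ is a rational polytope, the string polytope $\Delta_\ii(\lambda)$.
\item The rule $\iota_\ii(b)/k\mapsto v(b)/k$, for $b\in\B_{k\lambda}(\ii)$, is a well defined bijection from the rational points of $\Delta_\ii(\lambda)$ to those of $\Delta'_\prec(\lambda)$. It preserves denominators.
\end{enumerate}
\end{THM}

Part (1) is sharp. In Section \ref{sec-example} we give an order for which an integral point on the boundary of $\Delta_\prec(\lambda)$ is not a value.

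To treat the whole flag variety we allow words indexed by any totally ordered set (Section \ref{sec-infinite}).

\begin{THM}\label{THM2}
Theorem \ref{THM1}(1) holds for infinite words, for every order in which highest terms exist. This includes the following two valuations on the function field of the whole flag variety.
\begin{enumerate}
\item The lexicographic valuation of a sequence in which every index occurs infinitely often, such as an infinite reduced word in affine type. On each $V_\lambda^*$ it equals the string parametrization.
\item For every convex order on the positive roots, imaginary roots included, a valuation which refines the highest Poincar\'e-Birkhoff-Witt type.
\end{enumerate}
\end{THM}

It follows that every Kac-Moody Schubert variety degenerates to a normal toric variety, and that Caldero's multiplicativity property holds for every order (Section \ref{sec-degen}).

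Kaveh's theorem has been extended several times. Fujita \cite{Fuj} treated line bundles on Bott-Samelson varieties, and Fujita and Naito \cite{FN} treated the opposite lexicographic order. Fujita and Oya treated the two lexicographic lowest term valuations \cite{FO1}, noting that their results extend to symmetrizable Kac-Moody algebras, and later the orders refining the dominance order of a cluster seed \cite{FO2}. These works concern particular orders and rely on quantum groups. Without symmetrizability there is no quantum group, although combinatorial crystals exist \cite{JL}. Fang, Fourier and Littelmann \cite{FFL} allow weighted orders, but take saturation of the semigroup as a hypothesis. Bases adapted to all monomial valuations at once are given by the theta functions of cluster varieties \cite{CMMM}, and Blum and Liu \cite{BL} proved that such bases exist for Calabi-Yau pairs. Theorem \ref{THM1} shows that the crystal basis has this property, also where no skew-symmetrizable cluster structure is available, and that its values fill out a convex set.

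The proof has three steps. First, we define $\B$ by the simple modules of quiver Hecke algebras, used without a grading, and show by a factorization of permutations that a simple module is determined by its highest term in any order. Second, we describe $H_\ii(\lambda)$ by divisibility conditions which are valid over every field. Third, in characteristic $p$ these conditions survive division of the exponents by $p$, and this gives saturation. The use of positive bases from quiver Hecke algebras in this subject is due to Fujita and Oya \cite{FO1}. The last step is a form of the Frobenius splitting of Mehta and Ramanathan \cite{MR}; Littelmann \cite{Lit2} used its quantum analogue to extract roots of sections.

We do not decide whether $\Delta_\prec(\lambda)$ is a polytope for every order. For a symmetrizable but non-symmetric matrix, $\B$ may differ from the dual canonical basis. Our statements about the latter then concern only the lexicographic order (Remark \ref{rem-all}).

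\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[-] $(c_{ij})_{i,j\in I}$ is a generalized Cartan matrix with $I$ finite, and $c_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$.
\item[-] $\mathfrak g$ is defined by the Chevalley-Serre relations, as in \cite{Kum}. Its subalgebra $\mathfrak n^-$ has generators $F_i$ and relations $(\ad F_i)^{1-c_{ij}}F_j=0$ for $i\ne j$.
\item[-] $\N=\{0,1,2,\dots\}$ and $Q^+=\sum_i\N\alpha_i$. The height of $\beta\in Q^+$ is $|\beta|$.
\item[-] $\U=\bigoplus_{\beta\in Q^+}\U_\beta$ is the enveloping algebra of $\mathfrak n^-$, with $\deg F_i=\alpha_i$.
\item[-] $\lambda$ is a dominant integral weight and $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$.
\item[-] $X^{(m)}=X^m/m!$, and $\Newt(P)$ is the Newton polytope of a polynomial $P$.
\end{itemize}

\section{Bott-Samelson coordinates and valuations}
\subsection{Functions on the open cell}
The graded dual $\A=\bigoplus_\beta\U_\beta^*$ is the coordinate ring of the opposite open cell of the flag variety. We regard $f\in\A$ as the function $(\nu_1,\dots,\nu_n)\mapsto f(F_{\nu_1}\cdots F_{\nu_n})$ on words. The product of $\A$ is then the shuffle product. Let $z_i\in\A_{\alpha_i}$ be given by $z_i(F_i)=1$. The formulas
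$$(\partial_if)(u)=f(F_iu),\qquad(\partial_i^*f)(u)=f(uF_i)$$
define locally nilpotent derivations of $\A$. Each $\partial_i$ commutes with each $\partial_j^*$, and $\partial_iz_j=\partial_i^*z_j=\delta_{ij}$. For $f\ne0$ put
$$\eps_i(f)=\max\{m\mid\partial_i^mf\neq0\},\qquad \bd_if=\partial_i^{(\eps_i(f))}f,$$
and define $\eps_i^*$ and $\bd_i^*$ in the same way from $\partial_i^*$. The statements below have \emph{mirror images}, obtained by reading words from right to left and exchanging $\partial$ with $\partial^*$. The proofs of the mirror images are the same.

We have $V_\lambda=\U/\sum_i\U F_i^{\lambda_i+1}$. This module is irreducible in the symmetrizable case; we never use irreducibility. Its graded dual is
$$V_\lambda^*=\{f\in\A\mid(\partial_i^*)^{\lambda_i+1}f=0\text{ for all }i\},$$
and so $V_\lambda^*V_\mu^*\subset V_{\lambda+\mu}^*$.

We will use the following identity twice. If $u\in\U$ and $(\ad F_i)^{m+1}u=0$, then
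\begin{equation}\label{eq-ad}
e^{xF_i}\,u\,e^{yF_i}=\sum_{p\ge0}\ \sum_{q=0}^m\frac{(x+y)^p(-y)^q}{p!\,q!}\,F_i^p\,(\ad F_i)^qu .
\end{equation}
In particular the part of degree $d\ge m$ in $x,y$ is divisible by $(x+y)^{d-m}$.

\subsection{Coordinates attached to a word}
For $\ii=(i_1,\dots,i_N)$ and $a\in\N^N$ put
$$F^{(a)}=F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)},\qquad
f|_\ii=f\big(e^{t_1F_{i_1}}\cdots e^{t_NF_{i_N}}\big)=\sum_af(F^{(a)})\,t^a .$$
The map $f\mapsto f|_\ii$ is an algebra homomorphism, and $H_\ii(\lambda)$ is the image of $V_\lambda^*$.

Suppose that $\ii$ is a reduced word for $w$. Then the $t_k$ are coordinates on the Bott-Samelson resolution of $X_w$, and the vectors $F^{(a)}v_\lambda$ span the Demazure module. By the theorem of Kumar and Mathieu (\cite[Chapter VIII]{Kum}, \cite{Mat}), which holds for every generalized Cartan matrix, the dual of this module is $H^0(X_w,L_\lambda)$. Thus $H_\ii(\lambda)\cong H^0(X_w,L_\lambda)$. We need this fact only to interpret our results geometrically.

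\subsection{Highest terms}
An \emph{order} on a free abelian group means a total order compatible with addition. No positivity is required, so lowest terms are included. In the lexicographic order $t_1\succ\dots\succ t_N\succ1$. The highest exponent satisfies $v(PP')=v(P)+v(P')$; the valuation in \cite{Kav} is $-v$. We write $v(f)$ for $v(f|_\ii)$.

We have $S(\lambda)+S(\mu)\subset S(\lambda+\mu)$. Hence $\Delta'_\prec(k\lambda)=k\Delta'_\prec(\lambda)$ for integers $k>0$. A rational point in the convex hull of rational points is a rational convex combination of them. So for a rational point $x$,
\begin{equation}\label{eq-rat}
x\in\Delta'_\prec(\lambda)\iff kx\in S(k\lambda)\text{ for some integer }k>0 .
\end{equation}

\section{A crystal basis for an arbitrary Cartan matrix}\label{sec-basis}
\subsection{Quiver Hecke algebras}
Number the elements of $I$ and put $Q_{ii}=0$. For $i<j$ put $Q_{ij}=1$ if $c_{ij}=0$, and otherwise
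$$Q_{ij}(x,y)=\big(x^{-c_{ij}/g}-y^{-c_{ji}/g}\big)^g,\qquad g=\gcd(-c_{ij},-c_{ji}).$$
Put $Q_{ji}(x,y)=Q_{ij}(y,x)$. Let $\beta\in Q^+$ and $n=|\beta|$. The group $S_n$ acts on the words $\nu$ of degree $\beta$ by $(w\nu)_{w(p)}=\nu_p$.

The quiver Hecke algebra $R(\beta)$ of Khovanov-Lauda and Rouquier is generated over $\C$ by orthogonal idempotents $e(\nu)$ with sum $1$, by elements $x_1,\dots,x_n$ which commute with each other and with the $e(\nu)$, and by $\tau_1,\dots,\tau_{n-1}$. The remaining relations are $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$, and
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad\tau_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+2}}
\frac{Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu).
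\end{gather*}
Its usual grading requires a symmetrizable matrix, and we do not use it. A \emph{module} will mean a finite dimensional module on which the $x_k$ are nilpotent. Its \emph{character} $\ch M$ is the function $\nu\mapsto\dim e(\nu)M$. We rely on three known facts.

\begin{enumerate}
\item[(H1)] Define $\tau_w$ by a choice of reduced word for each $w\in S_n$. The elements $\tau_wx^me(\nu)$, $m\in\N^n$, form a basis of $R(\beta)$. Another reduced word changes $\tau_we(\nu)$ by a combination of basis elements with shorter permutations. This is \cite[Theorem 3.7]{Rou1}, where the $Q_{ij}$ need not be homogeneous. It follows that the module $M\circ M'$ induced from $M\boxtimes M'$ has character $\ch M\cdot\ch M'$, the shuffle product.
\item[(H2)] $R(m\alpha_i)$ is the algebra of $m!\times m!$ matrices over the symmetric polynomials \cite[Section 2.2]{KL1}. So it has a unique simple module $L(i^m)$, of dimension $m!$.
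\item[(H3)] If $|I|\le2$, the span of the characters is $\A$. Here the matrix is symmetrizable, the $Q_{ij}$ are homogeneous and the simple modules are gradable. So this is the categorification theorem of \cite{KL1,KL2,Rou1} at $q=1$; see \cite[Section 2.1]{KKKO} for general parameters.
\end{enumerate}

For arbitrary $I$, every character lies in $\A$. Indeed, fix words $\nu',\nu''$ and let $\nu$ run over the words of degree $\gamma=(1-c_{ij})\alpha_i+\alpha_j$. Then $\bigoplus_\nu e(\nu'\nu\nu'')M$ is an $R(\gamma)$-module, so its character kills the Serre element by (H3).

Let $\B\subset\A$ be the set of characters of simple modules, and put
$$\B(\ii)=\{b\in\B\mid b|_\ii\ne0\},\qquad\B_\lambda(\ii)=\B(\ii)\cap V_\lambda^* .$$
Induction and restriction show that $\N\B$ is stable under products and under the $\partial_i$ and $\partial_i^*$. For a symmetric matrix, $\B$ is the dual canonical basis at $q=1$ \cite{VV,Rou2}.

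\subsection{Highest terms of characters}
Fix $\ii$ and $\prec$. For $a\in\N^N$ let $\nu(a)$ be the word $i_1^{a_1}\cdots i_N^{a_N}$, and put $e_a=e(\nu(a))$. Write $R$ for the quiver Hecke algebra of the degree of $\nu(a)$. Then $e_aRe_a$ contains
$$R_a=R(a_1\alpha_{i_1})\otimes\dots\otimes R(a_N\alpha_{i_N}).$$
By (H2), $R_a$ has a unique simple module, of dimension $\prod_ka_k!$. Hence the coefficient of $t^a$ in $(\ch M)|_\ii$ is the length of the $R_a$-module $e_aM$. In particular it lies in $\N$.

\begin{Lem}\label{lem-key}
Let $M$ be a module such that $(\ch M)|_\ii$ has highest exponent $a$. Then $e_aRe_a$ and $R_a$ have the same image in $\operatorname{End}(e_aM)$.
\end{Lem}
\begin{proof}
Put $\nu=\nu(a)$. Let $\kappa:\{1,\dots,n\}\to\{1,\dots,N\}$ be the weakly increasing map which takes the value $k$ exactly $a_k$ times, so that $\nu_p=i_{\kappa(p)}$. The algebra $e_aRe_a$ is spanned by the $\tau_wx^me_a$ with $w\nu=\nu$. We show by induction on $\ell(w)$ that each of them acts as an element of $R_a$. If $\kappa\circ w=\kappa$, then it belongs to $R_a$.

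Suppose that $\kappa\circ w\ne\kappa$. Define
$$\kappa^+(p)=\max\{\kappa(p),\kappa(w(p))\},\qquad\kappa^-(p)=\min\{\kappa(p),\kappa(w(p))\},$$
and let $a_k^\pm$ be the number of $p$ with $\kappa^\pm(p)=k$. Then $a^++a^-=2a$. Moreover $a^+\neq a^-$, because $\sum_p\kappa^+(p)>\sum_p\kappa^-(p)$. Therefore one of $a^+,a^-$ is higher than $a$. Call it $a'$, and call the corresponding map $\kappa'$. Then $e_{a'}M=0$.

Let $u\in S_n$ be defined by: $u(p)<u(q)$ if and only if $(\kappa'(p),p)$ precedes $(\kappa'(q),q)$ lexicographically. Since $w\nu=\nu$, we have $\nu_p=i_{\kappa'(p)}$, and so $u\nu=\nu(a')$. If $p<q$ and $w(p)<w(q)$, then $\kappa'(p)\le\kappa'(q)$, and hence $u(p)<u(q)$. Thus every inversion of $u$ is an inversion of $w$, that is, $\ell(w)=\ell(wu^{-1})+\ell(u)$. By (H1),
$$\tau_wx^me_a=\tau_{wu^{-1}}\,e_{a'}\,\tau_ux^me_a+(\text{terms of $e_aRe_a$ with shorter permutations}).$$
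The first term kills $M$, and the induction hypothesis applies to the others.
\end{proof}

\begin{Th}\label{th-distinct}
Let $L$ be a simple module with $(\ch L)|_\ii\ne0$. Then $(\ch L)|_\ii$ has highest coefficient $1$, and its highest exponent determines $L$.
\end{Th}
\begin{proof}
Let $a$ be the highest exponent. The $e_aRe_a$-module $e_aL$ is simple. By Lemma \ref{lem-key} it is simple over $R_a$, so the coefficient of $t^a$ is $1$. If a simple module $L'$ has the same highest exponent, then $e_aL\cong e_aL'$ over $R_a$. By Lemma \ref{lem-key} applied to $L\oplus L'$, this is an isomorphism over $e_aRe_a$. Hence $L\cong L'$.
\end{proof}

We write $\Newt(b)$ for the Newton polytope of $b|_\ii\in\Z[t]$.

\begin{Cor}\label{cor-adapted}
(1) Let $\Bbbk$ be a field, and let $P=\sum c_b\,b|_\ii\in\Bbbk[t]$ be a nonempty sum over distinct $b\in\B(\ii)$, with all $c_b\ne0$. Then $P\neq0$, and $v(P)=\max_bv(b)$ for every order. Moreover $\Newt(b)\subset\Newt(P)$ for each $b$ in the sum.

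(2) The set $\B$ is linearly independent. If $f=\sum c_bb\neq 0$ with all $c_b\ne0$, then $\eps_i(f)=\max_b\eps_i(b)$ and $\eps_i^*(f)=\max_b\eps_i^*(b)$.
\end{Cor}
\begin{proof}
(1) The highest terms are distinct and have coefficient $1$, so the largest of them survives. The inclusion follows because comparison by any real linear function can be refined to an order.

(2) Apply (1) to $\ii=(i,\jj,i)$, where $\jj$ contains as subwords all words up to the relevant length. Then no element in question restricts to zero, and $\eps_i$, $\eps_i^*$ are the degrees in the first and last variables.
\end{proof}

We say that $b$ \emph{occurs} in a combination of elements of $\B$ if its coefficient is nonzero.

\subsection{The crystal basis}
\begin{Prop}\label{prop-basis}
$\B$ is a basis of $\A$, and the $b|_\ii$ with $b\in\B_\lambda(\ii)$ form a basis of $H_\ii(\lambda)$.
\end{Prop}
\begin{proof}
The second claim follows from the first and Corollary \ref{cor-adapted}. For the first we may assume that $|I|>2$. Let $K$ be the span of $\B$. It is stable under the product, and by restriction of modules also under the coproduct. So its annihilator $J\subset\U$ is a graded Hopf ideal, and $\U/J$ is an enveloping algebra by the Milnor-Moore theorem. Suppose that $J\ne0$, and choose $\beta$ of least height with $J_\beta\ne0$. Then $\beta\neq 0$. We obtain a contradiction by showing that every $f\in\A_\beta$ lies in $K$.

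For $i\ne j$ let $\U_{ij}$ be the subalgebra generated by $F_i$ and $F_j$. By (H3) it embeds in $\U/J$. By the Poincar\'e-Birkhoff-Witt theorem, $\U/J$ is a graded free left $\U_{ij}$-module. Hence there is a graded $\U_{ij}$-linear projection $\pi:\U\to J$. The element $f^{ij}=f-f\circ\pi$ kills $J$, so it lies in $K$. For $u\in\U_{\beta-\alpha_i}$ we have $\pi(F_iu)=F_i\pi(u)=0$, and similarly for $j$. Therefore
$$\partial_if^{ij}=\partial_if,\qquad\partial_jf^{ij}=\partial_jf .$$

By Corollary \ref{cor-adapted}(2), if $\eps_i(b)>0$, then the coefficient of $b$ in an element $g\in K$ depends only on $\partial_ig$. For $b\in\B$ of degree $\beta$, choose $i$ with $\eps_i(b)>0$. Let $c_b$ be the coefficient of $b$ in any $g\in K$ with $\partial_ig=\partial_if$. Taking $g=f^{ij}$ shows that $c_b$ exists and does not depend on $i$. Now $f-\sum c_bb$ is killed by every $\partial_i$, so it is zero.
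\end{proof}

The next proposition, together with Corollary \ref{cor-adapted}(2), says that $\B$ is a perfect basis. Its proof is the standard one \cite[Section 3.2]{KL1}.

\begin{Prop}\label{prop-perfect}
The map $b\mapsto(\eps_i(b),\bd_ib)$ is a bijection from $\B$ onto $\N\times\{b'\in\B\mid\eps_i(b')=0\}$. Moreover $b$ occurs in $z_i^{\eps_i(b)}\,\bd_ib$.
\end{Prop}
\begin{proof}
Let $M$ be simple with $\partial_i\ch M=0$. The module $Y=L(i^m)\circ M$ has character $z_i^m\ch M$. Hence the part of $Y$ lying over the words which begin with $i^m$ is just $L(i^m)\boxtimes M$. This part is simple and generates $Y$, so every proper submodule vanishes over these words. It follows that $Y$ has a unique simple quotient $L$, and that $\eps_i(\ch L)=m$ and $\bd_i\ch L=\ch M$.

Conversely, let $L$ be simple with $\eps_i(\ch L)=m$. Its part over the words beginning with $i^m$ contains a simple submodule $L(i^m)\boxtimes M$, and $\partial_i\ch M=0$. By adjunction $L$ is a quotient of $L(i^m)\circ M$.
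\end{proof}

\section{The string parametrization}
\subsection{Strings as highest terms}
For $0\ne f\in\A$ define $f_0=f$, $a_k=\eps_{i_k}(f_{k-1})$ and $f_k=\bd_{i_k}f_{k-1}$. The \emph{string} of $f$ is $\iota_\ii(f)=(a_1,\dots,a_N)$.

\begin{Prop}\label{prop-string}
An element $b\in\B$ lies in $\B(\ii)$ if and only if $b_N=1$. In that case $\iota_\ii(b)$ is the lexicographically highest exponent of $b|_\ii$. In particular $\deg_{t_1}b|_\ii=\eps_{i_1}(b)$.
\end{Prop}
\begin{proof}
Put $\ii'=(i_2,\dots,i_N)$. Then $b|_\ii=t_1^{a_1}\,b_1|_{\ii'}+(\text{lower powers of }t_1)$. By induction on $N$ it suffices to show that $b|_\ii\ne0$ implies $b_1|_{\ii'}\ne0$. The element $b$ occurs in $z_{i_1}^{a_1}b_1\in\N\B$, and restrictions of elements of $\B$ have nonnegative coefficients. So $b_1|_\ii\ne0$. As $\partial_{i_1}b_1=0$, this polynomial equals $b_1|_{\ii'}$.
\end{proof}

\begin{Rem}\label{rem-all}
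By Proposition \ref{prop-perfect}, the string of any $f\neq0$ is the lexicographically largest string of an element of $\B$ occurring in $f$. So if $\B(\ii)=\B$, then $\iota_\ii(f)=v(f)$ for all $f\ne0$ in the lexicographic order. For a reduced word of the longest element in finite type this is Kaveh's theorem.
\end{Rem}

\subsection{Left and right derivatives}
For symmetrizable matrices, the formulas of this subsection and the next express Kashiwara's embedding of crystals \cite{Kas,NZ}. We derive them directly.

\begin{Lem}\label{lem-lr}
Let $b\in\B$ have degree $\beta$.
\begin{enumerate}
\item $\eps_i^*(b)=\eps_i^*(\bd_jb)$ for $j\ne i$.
\item $\eps_i^*(b)=\max\{\eps_i^*(\bd_ib),\ \langle\beta,\alpha_i^\vee\rangle-\eps_i(b)\}$.
\item $\bd_i^*\bd_jb=\bd_j\bd_i^*b$ for all $i,j$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $\partial_j$ and $\partial_i^*$ commute, we always have $\eps_i^*(b)\ge\eps_i^*(\bd_jb)$.

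(1) The opposite inequality holds because $b$ occurs in $z_j^{\eps_j(b)}\bd_jb$ and $\partial_i^*z_j=0$.

(2) Let $\mathfrak m$ be the sum of the root spaces of $\mathfrak n^-$ other than $\C F_i$. Then $\U=\C[F_i]\otimes U(\mathfrak m)$, and $U(\mathfrak m)$ is a sum of finite dimensional modules for the adjoint action of the $i$-th $\mathfrak{sl}_2$. Choose a homogeneous basis $\{u\}$ of its space of highest weight vectors. The highest weight of $u$ is $m_u=-\langle\deg u,\alpha_i^\vee\rangle$, and the $F_i^p(\ad F_i)^qu$ with $q\le m_u$ form a basis of $\U$.

Consider those $u$ for which $\beta=\deg u+d_u\alpha_i$ with $d_u\in\N$. Put $s_u=\max\{d_u-m_u,0\}$ and $h=\langle\beta,\alpha_i^\vee\rangle$, so that $h=2d_u-m_u$. For $f\in\A_\beta$ put $f_u(x,y)=f(e^{xF_i}ue^{yF_i})$. By \eqref{eq-ad}, the map $f\mapsto(f_u)$ identifies $\A_\beta$ with the families of forms of degree $d_u$ divisible by $(x+y)^{s_u}$. The operators $\partial_i$ and $\partial_i^*$ become $\partial/\partial x$ and $\partial/\partial y$. A nonzero $f_u$ satisfies $\deg_xf_u+\deg_yf_u\ge d_u+s_u\ge h$. Hence $\eps_i^*(b)\ge h-\eps_i(b)$, which proves the inequality $\ge$ in (2).

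For the other inequality put $r=\eps_i(b)$. If $b_u$ contains $x^ry^{d_u-r}$ with coefficient $c\ne0$, then $s_u\le r$, and we set $f_u=c\,x^{r-s_u}(x+y)^{s_u}y^{d_u-r}$. Otherwise we set $f_u=0$. This defines $f\in\A_\beta$. For each nonzero $f_u$ we have
$$\deg_yf_u=\max\{d_u-r,\ h-r\},\qquad d_u-r\le\eps_i^*(\bd_ib).$$
So $\eps_i^*(f)$ is at most the right side of (2). Also $\partial_i^r(f-b)=0$. By Corollary \ref{cor-adapted}(2), $b$ does not occur in $f-b$. Therefore it occurs in $f$, and $\eps_i^*(b)\le\eps_i^*(f)$.

(3) Put $b'=\bd_i^*\bd_jb$ and $b''=\bd_j\bd_i^*b$. Both are killed by $\partial_j$ and $\partial_i^*$. By Proposition \ref{prop-perfect}, its mirror image and positivity, $b$ occurs in some $z_j^pz_i^qb'$. Applying powers of $\partial_i^*$ and $\partial_j$, we see that $b''$ occurs in some $z_j^{p'}z_i^{q'}b'$. So $|\deg b''|\ge|\deg b'|$. By symmetry the heights are equal. Hence $p'=q'=0$ and $b''=b'$.
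\end{proof}

Define the linear forms
$$\sigma_k(a)=a_k+\sum_{p>k}c_{i_ki_p}a_p .$$
Applying parts (1) and (2) of the lemma to $b_0,b_1,\dots,b_{N-1}$, we obtain for $b\in\B(\ii)$
\begin{equation}\label{eq-eps}
\eps_i^*(b)=\max\big(\{0\}\cup\{\sigma_k(\iota_\ii(b))\mid i_k=i\}\big).
\end{equation}

\subsection{The string polytope}
In finite type the next theorem is due to Littelmann \cite{Lit1}. As in \cite{Fuj,FN}, convexity will come from the valuation.

\begin{Th}\label{th-cone}
The set $\Sigma=\iota_\ii(\B(\ii))$ consists of the integral points of a rational convex polyhedral cone $\mathcal C_\ii$. The set $\iota_\ii(\B_\lambda(\ii))$ consists of the integral points of the rational polytope
$$\Delta_\ii(\lambda)=\{a\in\mathcal C_\ii\mid\sigma_k(a)\le\lambda_{i_k}\text{ for all }k\}.$$
\end{Th}
\begin{proof}
Fix $i$. For $a\in\R^N$ and $1\le k\le N+1$ put
$$m_k(a)=\max\big(\{0\}\cup\{\sigma_l(a)\mid l\ge k,\ i_l=i\}\big),$$
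and define $T_i:\R^N\to\R^N$ by $(T_ia)_k=a_k-m_k(a)+m_{k+1}(a)$. This map is continuous, positively homogeneous and piecewise linear with integer coefficients. If $i_k\ne i$, then $m_{k+1}=m_k$. If $i_k=i$, then
\begin{equation}\label{eq-T}
\sigma_k(T_ia)=\sigma_k(a)-m_k-m_{k+1}\le0,\qquad m_{k+1}=\min\{m_k,-\sigma_k(T_ia)\}.
\end{equation}
The first formula is a telescoping sum, and the second follows from it and from $m_k=\max\{m_{k+1},\sigma_k(a)\}$. Consequently $a$ is determined by $m_1(a)$ and $T_ia$.

Let $b\in\B(\ii)$ have string $a$. Since $b$ occurs in the product of $\bd_i^*b$ with a power of $z_i$, we have $\bd_i^*b\in\B(\ii)$. By Lemma \ref{lem-lr}(3), $(\bd_i^*b)_k=\bd_i^*(b_k)$. By \eqref{eq-eps}, $\eps_i^*(b_{k-1})=m_k(a)$. Comparing degrees, we get $\iota_\ii(\bd_i^*b)=T_ia$. The mirror image of Proposition \ref{prop-string} gives $\bd_{i_1}^*\cdots\bd_{i_N}^*b=1$. So $\Sigma$ is contained in
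$$\mathcal C_\ii=\{a\in\R^N\mid T_{i_1}\cdots T_{i_N}a=0\}.$$

To prove that $\mathcal C_\ii\cap\Z^N\subset\Sigma$, it suffices to show that $a\in\Z^N$ and $T_ia\in\Sigma$ imply $a\in\Sigma$. Let $T_ia=\iota_\ii(b')$ with $b'\in\B(\ii)$. By \eqref{eq-eps} and \eqref{eq-T}, $\eps_i^*(b')=0$. So there is $b\in\B$ with $\eps_i^*(b)=m_1(a)$ and $\bd_i^*b=b'$. It lies in $\B(\jj)$ for the word $\jj=(\ii,i)$. For this longer word, the vectors $\iota_\jj(b)$ and $(a,0)$ have the same value of $m_1$ and the same image $(T_ia,0)$ under $T_i$. Hence they are equal. This gives $b_N=1$ and $\iota_\ii(b)=a$.

Thus $\Sigma=\mathcal C_\ii\cap\Z^N$, and $\mathcal C_\ii$ is a finite union of rational polyhedral cones. By Proposition \ref{prop-string} and Corollary \ref{cor-adapted}, $\Sigma$ is the set of lexicographic values of the algebra $\A|_\ii$, so it is closed under addition. Rational points are dense in $\mathcal C_\ii$, and therefore $\mathcal C_\ii$ is convex and lies in $\R_{\ge0}^N$. It is generated by the generators of its finitely many pieces.

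The description of $\iota_\ii(\B_\lambda(\ii))$ follows from \eqref{eq-eps}. The inequalities bound $a_N,a_{N-1},\dots,a_1$ in turn, so $\Delta_\ii(\lambda)$ is a polytope.
\end{proof}

\section{Main result}
\subsection{Equations for the space of sections}
Let $k<l$ be two consecutive occurrences of a letter $i$ in $\ii$, and put
$$g_k(a)=a_k+a_l+\sum_{k<p<l}c_{ii_p}a_p .$$
The \emph{$k$-line} of a polynomial $P$ through $a$ is the sum of those terms of $P$ whose monomials have the form $t^a(t_k/t_l)^s$ with $s\in\Z$. The function $g_k$ is constant along a $k$-line.

For a field $\Bbbk$, let $\D_\ii(\Bbbk)$ be the space of $P\in\Bbbk[t_1,\dots,t_N]$ with the following property: for all such pairs $k<l$ and all $a$ with $g_k(a)>0$, the $k$-line of $P$ through $a$ is divisible by $(t_k+t_l)^{g_k(a)}$. These conditions are analogous to those defining the upper bound of a cluster seed \cite{BFZ}. Let $\D_\ii(\Bbbk,\lambda)$ be the subspace of those $P$ whose exponents satisfy $\sigma_l(a)\le\lambda_{i_l}$ whenever $l$ is the last occurrence of its letter.

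Every $b|_\ii$ lies in $\D_\ii(\Bbbk)$. Indeed, put $m=-\sum_{k<p<l}c_{ii_p}a_p$. By the Serre relations and the Leibniz rule, $(\ad F_i)^{m+1}$ kills $\prod_{k<p<l}F_{i_p}^{(a_p)}$. So \eqref{eq-ad} gives the divisibility over $\C$. The divisor is monic, so the divisibility holds over $\Z$, and hence over $\Bbbk$.

\begin{Lem}\label{lem-newton}
Let $b\in\B(\ii)$, and let $l$ be the last occurrence of $i$ in $\ii$. Then
$$\eps_i^*(b)=\max\big(\{0\}\cup\sigma_l(\Newt(b))\big).$$
If $i$ does not occur in $\ii$, then $\eps_i^*(b)=0$.
\end{Lem}
\begin{proof}
The last claim is contained in \eqref{eq-eps}. Let $a$ be an exponent of $b|_\ii$. The $l$-line of $b|_{(\ii,i)}$ through $(a,0)$ is nonzero, and for this word $g_l(a,0)=\sigma_l(a)$. So this line has degree at least $\sigma_l(a)$ in $t_{N+1}$. Hence $\sigma_l(a)\le\eps_i^*(b)$.

Conversely, suppose that $\eps_i^*(b)>0$, and let $a=\iota_\ii(b)$. By \eqref{eq-eps}, $\eps_i^*(b)=\sigma_k(a)$ for some $k$ with $i_k=i$. Put $\jj=(i_k,\dots,i_l)$ and define $f\in\A$ by
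$$f(u)=b\big(F_{i_1}^{(a_1)}\cdots F_{i_{k-1}}^{(a_{k-1})}\;u\;F_{i_{l+1}}^{(a_{l+1})}\cdots F_{i_N}^{(a_N)}\big).$$
Then $f|_\jj$ is nonzero, and it has degree $a_k$ in $t_k$ because $a$ is lexicographically highest. Choose $b'\in\B(\jj)$ occurring in $f$. By Corollary \ref{cor-adapted}(1), Proposition \ref{prop-string} and its mirror image,
$$\eps_i(b')\le a_k,\qquad\eps_i^*(b')\le\deg_{t_l}f|_\jj .$$
Lemma \ref{lem-lr}(2) now gives $\deg_{t_l}f|_\jj\ge\sum_{p=k}^lc_{ii_p}a_p-a_k$. So $b|_\ii$ has an exponent $a'$ with $a'_p=a_p$ for $p>l$ and with
$$\sigma_l(a')\ge\sum_{p\ge k}c_{ii_p}a_p-a_k=\sigma_k(a)=\eps_i^*(b).$$
This proves the lemma.
\end{proof}

\begin{Prop}\label{prop-eq}
Over every field $\Bbbk$, the $b|_\ii$ with $b\in\B(\ii)$ form a basis of $\D_\ii(\Bbbk)$. Those with $b\in\B_\lambda(\ii)$ form a basis of $\D_\ii(\Bbbk,\lambda)$. Consequently, for every order, the set of highest exponents of $\D_\ii(\Bbbk,\lambda)$ is $S(\lambda)$.
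\end{Prop}
\begin{proof}
By Corollary \ref{cor-adapted}(1), Proposition \ref{prop-basis} and Lemma \ref{lem-newton}, it is enough to show that the $b|_\ii$ span $\D_\ii(\Bbbk)$. We use induction on $N$, and then on the degree $m$ of $P\in\D_\ii(\Bbbk)$ in $t_1$. Put $i=i_1$ and $\ii'=(i_2,\dots,i_N)$. The coefficient $P'$ of $t_1^m$ in $P$ lies in $\D_{\ii'}(\Bbbk)$. So $P'=\sum c_b\,b|_{\ii'}$, with $b\in\B(\ii')$ and $c_b\neq0$.

We claim that $\eps_i(b)=0$ for each $b$ in this sum. This is clear if $i$ does not occur in $\ii'$. Otherwise let $l$ be the second occurrence of $i$ in $\ii$. The $1$-line of $P$ through an exponent $a$ with $a_1=m$ has degree $m$ in $t_1$. Hence $g_1(a)\le m$, that is,
$$a_l+\sum_{1<p<l}c_{ii_p}a_p\le0 .$$
This inequality holds on $\Newt(P')$. By Corollary \ref{cor-adapted}(1) it holds on the Newton polytope of each $b|_{\ii'}$. The claim follows from the mirror image of Lemma \ref{lem-newton} for the word $\ii'$.

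By Proposition \ref{prop-perfect} there are $\hat b\in\B$ with $\eps_i(\hat b)=m$ and $\bd_i\hat b=b$. Then $P-\sum c_b\,\hat b|_\ii$ lies in $\D_\ii(\Bbbk)$, and it is zero or has smaller degree in $t_1$.
\end{proof}

\subsection{The integral points}
\begin{Th}[Main result]\label{th-main}
For every generalized Cartan matrix and all $\lambda$, $\ii$ and $\prec$:
\begin{enumerate}
\item $v$ maps $\B_\lambda(\ii)$ bijectively onto $\Delta'_\prec(\lambda)\cap\Z^N$, and all highest coefficients are $1$.
\item For the lexicographic order, $v=\iota_\ii$ on $\B(\ii)$ and $\Delta'_\prec(\lambda)=\Delta_\prec(\lambda)=\Delta_\ii(\lambda)$.
\item There is an injective map $\Psi$ on the rational points of $\mathcal C_\ii$ with $\Psi(\iota_\ii(b)/k)=v(b)/k$ for all $b\in\B(\ii)$ and all integers $k>0$. For each $k$ it maps $\Delta_\ii(\lambda)\cap\frac1k\Z^N$ onto $\Delta'_\prec(\lambda)\cap\frac1k\Z^N$.
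\end{enumerate}
\end{Th}
\begin{proof}
For a prime $p$ define an operator $\phi$ on $\mathbb F_p[t]$ by
$$\phi\Big(\sum_ac_at^a\Big)=\sum_ac_{pa}t^a .$$
It satisfies $\phi(G^pP)=G\,\phi(P)$. Let $P\in\D_\ii(\mathbb F_p)$ and $g_k(a)>0$. The $k$-line of $\phi(P)$ through $a$ is the image under $\phi$ of the $k$-line of $P$ through $pa$. The latter is divisible by $(t_k+t_l)^{p\,g_k(a)}$, so the former is divisible by $(t_k+t_l)^{g_k(a)}$. Thus $\phi$ preserves $\D_\ii(\mathbb F_p)$. Since the $\sigma_l$ are linear, it maps $\D_\ii(\mathbb F_p,p\lambda)$ into $\D_\ii(\mathbb F_p,\lambda)$.

(1) By Theorem \ref{th-distinct} and Proposition \ref{prop-basis}, $v$ maps $\B_\lambda(\ii)$ bijectively onto $S(\lambda)$, and the highest coefficients are $1$. By \eqref{eq-rat} it remains to show that $a\in\Z^N$ and $ka\in S(k\lambda)$ imply $a\in S(\lambda)$. Removing one prime factor at a time, we may assume that $k=p$ is prime. By Proposition \ref{prop-eq} there is $P\in\D_\ii(\mathbb F_p,p\lambda)$ with $v(P)=pa$. Then $\phi(P)\in\D_\ii(\mathbb F_p,\lambda)$ has highest exponent $a$. By Proposition \ref{prop-eq} again, $a\in S(\lambda)$.

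(2) This follows from Proposition \ref{prop-string} and Theorem \ref{th-cone}, since a rational polytope is the convex hull of its rational points.

(3) For $b\in\B(\ii)$ let $b^{[k]}\in\B(\ii)$ be the element with string $k\,\iota_\ii(b)$. We claim that $\Newt(b^{[k]})=k\Newt(b)$. We may assume that $k=p$ is prime. Comparing lexicographically highest terms, we see that $b^{[p]}$ occurs in $b^p$, and that $b|_\ii$ occurs in the expansion of $\phi(b^{[p]}|_\ii)$ over $\mathbb F_p$. By Corollary \ref{cor-adapted}(1), these two facts give the two inclusions.

Hence $v(b^{[k]})=k\,v(b)$ for every order. Since $\iota_\ii$ and $v$ are injective on $\B(\ii)$,
$$\iota_\ii(b)/k=\iota_\ii(b')/k'\iff b^{[k']}=b'^{[k]}\iff v(b)/k=v(b')/k'.$$
So $\Psi$ is well defined and injective. The last statement is (1) and (2) for the weight $k\lambda$.
\end{proof}

\section{An example}\label{sec-example}
We show that $\Delta'_\prec(\lambda)$ cannot be replaced by its closure in Theorem \ref{th-main}(1). Take $\mathfrak g=\widehat{\mathfrak{sl}}_2$, so that $c_{12}=c_{21}=-2$, and take the reduced word $\ii=(1,2,1,2)$. By Proposition \ref{prop-eq}, $H_\ii(\lambda)$ is described by
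$$g_1=a_1+a_3-2a_2,\qquad g_2=a_2+a_4-2a_3,\qquad a_3-2a_4\le\lambda_1,\qquad a_4\le\lambda_2 .$$
Let $\omega_1,\omega_2$ be the fundamental weights. One checks directly that $u_0=t_1+t_3$ lies in $H_\ii(\omega_1)$, and that
$$u_1=t_1^2t_2+(t_1+t_3)^2t_4,\qquad y=t_1t_2+t_1t_4+t_3t_4,\qquad q=t_1t_2t_3t_4$$
lie in $H_\ii(\omega_2)$. Define $u_{k+1}=yu_k-qu_{k-1}$. Then $u_k\in H_\ii(\omega_1+k\omega_2)$.

Order the exponents first by $a_3-a_4$ and then lexicographically. For the grading by $a_3-a_4$, the top part of $y$ is $t_1t_2+t_3t_4$. By induction the top part of $u_k$ is $t_3^{k+1}t_4^k$. So for $\lambda=\omega_1+\omega_2$ we have $(0,0,k+1,k)\in S(k\lambda)$ for all $k\ge1$, and hence
$$(0,0,1,1)\in\Delta_\prec(\lambda).$$
On the other hand, a polynomial in $\D_\ii(\C)$ which contains $t_3t_4$ must contain $t_1t_4$, and then it must contain $t_1t_2$. Since $t_1t_2\succ t_3t_4$, the point $(0,0,1,1)$ is not a value. The same cancellation appears in the example of Robbiano and Sweedler \cite{RS} of an algebra with no finite SAGBI basis.

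\section{Infinite words and convex orders}\label{sec-infinite}
In this section we prove Theorem \ref{THM2}. By the function field of the flag variety we mean the field of fractions of $\A$.

\subsection{Words of arbitrary order type}
Let $\Omega$ be a totally ordered set and let $\ii:\Omega\to I$ be a map. Let $\Z^{(\Omega)}$ be the group of finitely supported vectors. The formula $f|_\ii=\sum_af(F^{(a)})t^a$ defines a homomorphism from $\A$ to the formal series of bounded degree. Call an order on $\Z^{(\Omega)}$ \emph{admissible} if every nonzero $f|_\ii$ has a highest exponent. For such an order, $v$, $\B_\lambda(\ii)$, $S(\lambda)$ and $\Delta'_\prec(\lambda)$ are defined as before. If $f\mapsto f|_\ii$ is injective, then $v$ extends to a valuation with one-dimensional leaves on the function field.

\begin{Prop}
Theorem \ref{th-main}(1) holds for every admissible order.
\end{Prop}
\begin{proof}
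If $v(b)=a$, then $a$ is also the highest exponent of $b$ for every finite subword containing the support of $a$. So Theorem \ref{th-distinct} shows that $a$ determines $b$ and has coefficient $1$. Hence $v$ maps $\B_\lambda(\ii)$ bijectively onto $S(\lambda)$.

Suppose that $a$ is integral and $ka\in S(k\lambda)$. For each finite subword containing the support of $a$, Theorem \ref{th-main} gives an element of $\B\cap V_\lambda^*$ with highest exponent $a$ for that subword. All these elements have highest exponent $a$ for the smallest such subword, so they coincide. Therefore $a\in S(\lambda)$, and we conclude by \eqref{eq-rat}.
\end{proof}

Let $\Omega=\{1,2,\dots\}$, and suppose that each letter occurs infinitely often. Then every $b\in\B$ has nonzero restriction to all sufficiently long initial subwords. By Proposition \ref{prop-string} and Remark \ref{rem-all}, restriction to $\ii$ is injective, the lexicographic order is admissible, and $v(f)=\iota_\ii(f)$ for all $f\ne0$. In an irreducible affine Weyl group the proper standard parabolic subgroups are finite, so every infinite reduced word satisfies the hypothesis. This proves Theorem \ref{THM2}(1).

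\subsection{Convex orders}
Let $\mathcal R$ be the set of rays spanned by positive roots. Following \cite{TW}, call a total order on $\mathcal R$ \emph{convex} if, for every initial segment $c$, the cones spanned by $c$ and by $\mathcal R\setminus c$ meet only in $0$. Fix such an order.

For each $c$, convexity allows us to choose an order $<_c$ on the root lattice in which the roots on the rays of $c$ are positive and the other positive roots are negative. We also well-order the set of initial segments. For a finitely supported family $\gamma=(\gamma_\rho)_{\rho\in\mathcal R}$ in the root lattice, put $\pi_c(\gamma)=\sum_{\rho\in c}\gamma_\rho$. We compare two families by $<_c$ at the first $c$ where their $\pi_c$ differ. This is an order on the group of families.

Let $\mathfrak n_\rho\subset\mathfrak n^-$ be the subalgebra of elements with degree on $\rho$. The Poincar\'e-Birkhoff-Witt theorem gives
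$$\U=\bigoplus_\gamma\U[\gamma],\qquad\U[\gamma]=\prod_\rho U(\mathfrak n_\rho)_{\gamma_\rho},$$
where the product is taken in the convex order. The \emph{highest type} of $0\ne f\in\A$ is the largest of the finitely many $\gamma$ with $f(\U[\gamma])\ne0$.

Choose a sequence $(j_1,j_2,\dots)$ containing each letter infinitely often. Let $\Omega=\mathcal R\times\{1,2,\dots\}$, ordered lexicographically, and put $\ii(\rho,k)=j_k$. For $a\in\Z^{(\Omega)}$ put $\gamma(a)_\rho=\sum_ka_{\rho,k}\alpha_{j_k}$. Order $\Z^{(\Omega)}$ first by $\gamma(a)$ and then lexicographically.

\begin{Prop}
This order is admissible. For every $f\ne0$ we have $f|_\ii\neq0$, and $\gamma(v(f))$ is the highest type of $f$.
\end{Prop}
\begin{proof}
Fix $c$. Let $\U'$ and $\U''$ be the enveloping algebras of the subalgebras $\bigoplus_{\rho\in c}\mathfrak n_\rho$ and $\bigoplus_{\rho\notin c}\mathfrak n_\rho$. Then $\U=\U'\otimes\U''$. The degrees of $\U'$ are $\ge_c0$, and those of $\U''$ are $\le_c0$. Hence, for every $\mu$,
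$$\sum_{\mu'\ge_c\mu}\U'_{\mu'}\,\U''=\bigoplus_{\pi_c(\gamma)\ge_c\mu}\U[\gamma]$$
is a right ideal containing $\U_\mu$. For $\mu=\pi_c(\gamma(a))$ it contains $F^{(a)}$, since $F^{(a)}$ has a left factor of degree $\mu$. As this holds for all $c$, the element $F^{(a)}$ lies in the sum of the $\U[\gamma]$ with $\gamma\ge\gamma(a)$.

Let $\gamma$ be the highest type of $f$. By the above, every exponent $a$ of $f|_\ii$ satisfies $\gamma(a)\le\gamma$. Equality occurs, because $\U[\gamma]$ lies in the span of the $F^{(a)}$ with $\gamma(a)=\gamma$. The exponents with $\gamma(a)=\gamma$ have a fixed total degree and are supported on a fixed well-ordered subset of $\Omega$. So one of them is lexicographically highest.
\end{proof}

This completes the proof of Theorem \ref{THM2}.

\begin{Rem}
In finite type the highest type of a dual canonical basis element is its Lusztig datum. By \cite{MG}, this agrees with the string parameter up to the Sch\"utzenberger involution and an affine change of coordinates. So the two parts of Theorem \ref{THM2} extend two forms of the same finite type parametrization.
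\end{Rem}

\section{Multiplicativity and toric degenerations}\label{sec-degen}
The following extends Caldero's property \cite{Cal} to all orders and all Cartan matrices. It is immediate from Theorem \ref{th-distinct} and the stability of $\N\B$ under products.

\begin{Cor}
For $b',b''\in\B(\ii)$ and any order we have $b'b''=b+\sum_jc_jb_j$ with $c_j\in\N$, where $v(b)=v(b')+v(b'')$, and where each $b_j$ satisfies $b_j|_\ii=0$ or $v(b_j)\prec v(b)$.
\end{Cor}

\begin{Cor}
Let $\ii$ be a reduced word for $w$, and let $\lambda$ be regular dominant. For every order, the semigroup $\Gamma=\{(k,a)\mid k\in\N,\ a\in S(k\lambda)\}$ is saturated in $\Z^{N+1}$. If it is finitely generated, then $X_w$ has a flat degeneration to the normal toric variety of $\Delta_\prec(\lambda)$. This is always the case for the lexicographic order.
\end{Cor}
\begin{proof}
Saturation is Theorem \ref{th-main}(1) for the multiples of $\lambda$. If $\Gamma$ is finitely generated, then $X_w$ degenerates to $\operatorname{Proj}\C[\Gamma]$ by \cite{And} (see also \cite[Section 7]{Kav}), and saturation makes this variety normal. For the lexicographic order, finite generation follows from Theorem \ref{th-cone} and Gordan's lemma.
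\end{proof}

In the same way, Theorem \ref{th-main}(1) shows that the saturation hypothesis in the main theorem of \cite{FFL} is automatic for every birational sequence given by a reduced word.

\end{document}
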